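\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\tn}[1]{|||#1|||}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1.}\ }
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}
\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
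\def\dashint{\Xint-}

\begin{document}

\title{A short proof of the sharp solvability conditions\\
for the porous medium equation with a power source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishige, Miyake, and Sato found sharp necessary conditions and sharp sufficient conditions on the initial data
for the solvability of $\partial_tu=\Delta u^m+u^p$.
We give short proofs of their three theorems, with slightly stronger bounds on the solutions.
Existence is proved in the critical and the supercritical case at once, from two pointwise computations.
A time-dependent convex function of $u$ absorbs the source term,
and an Aronson--B\'enilan inequality bounds $u$ by twice its largest average over balls of a suitable radius.
No Sobolev-type inequality, iteration, or regularity theory for degenerate equations is needed.
\end{abstract}

\section{Introduction}
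Let $N\ge1$, $1\le m<p$, and $T\in(0,\infty]$. We consider the equation
\begin{equation}
\tag{E}\label{E}
\partial_tu=\Delta u^m+u^p,\quad u\ge0\qquad\mbox{in}\quad\R^N\times(0,T),
\end{equation}
together with the Cauchy problem
\begin{equation}
\tag{P}\label{P}
\left\{
\begin{array}{ll}
\partial_tu=\Delta u^m+u^p & \quad\mbox{in}\quad\R^N\times(0,T),\vspace{3pt}\\
u(\cdot,0)=\mu & \quad\mbox{in}\quad\R^N.
\end{array}
\right.
\end{equation}
The question is how singular $\mu$ can be if problem~\eqref{P} is to have a solution.

The symbols $\mathcal M$ and $\mathcal L$ stand for the nonnegative Radon measures
and the nonnegative locally integrable functions on $\R^N$, respectively.
We write $\dashint_{B(z,\sigma)}$ for the average over the open ball with center $z$ and radius $\sigma$, and put
$$
p_m:=m+\frac2N,\qquad \theta:=\frac{p-m}{2(p-1)}\in\Big(0,\frac12\Big].
$$
The earlier work can be summarized as follows.
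\begin{itemize}
\item[(A)]
For $m=1$, necessary conditions on $\mu$ are due to Baras and Pierre~\cite{BP} (see also \cite{HI,TY}).
Matching sufficient conditions of Morrey type are found in \cite{HI,KY,RS};
their proofs use Duhamel's formula.
\item[(B)]
For $m\ge1$, Andreucci and DiBenedetto~\cite{AD} constructed initial traces
and characterized the admissible data when $p<p_m$.
For $p\ge p_m$ they proved existence for data in uniformly local $L^r$ spaces with $r>N(p-m)/2$.
Sato~\cite{S} reached $r=N(p-m)/2$ when $p>p_m$.
\item[(C)]
Ishige, Miyake, and Sato~\cite{IMS} extended the results in (A) to all $m\ge1$,
and thereby determined the strongest admissible singularity for $p\ge p_m$.
We know of no other proof of their theorems for $m>1$.
\end{itemize}
Our purpose is to prove the results in (C) more simply. We use the same notion of solution.

\begin{definition}
\label{Def}
Let $0\le u\in L^p_{\rm loc}(\R^N\times[0,T))$. For $\phi\in C_c^{2;1}(\R^N\times[0,T))$ and $\tau\in[0,T)$, put
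$$
I_\tau(\phi):=\int_\tau^T\!\!\int_{\R^N}(-u\partial_t\phi-u^m\Delta\phi-u^p\phi)\,\dee x\,\dee t.
$$
We call $u$ a solution to \eqref{E} if $I_\tau(\phi)=\int u(\tau)\phi(\tau)\,\dee x$ for all $\phi$ and a.a.~$\tau$.
We call $u$ a solution to \eqref{P} with $\mu\in\mathcal M$ if $I_0(\phi)=\int\phi(0)\,\dee\mu$ for all $\phi$.
\end{definition}

The following notation lets us treat $p=p_m$ and $p>p_m$ together. Given $\alpha>0$ or $\beta>1$, set
\begin{equation}
\label{notation}
\begin{array}{lll}
L(\xi):=\log(e+\xi),\quad & \Psi(\xi):=\xi L(\xi)^\alpha\quad & \mbox{if}\quad p=p_m,\vspace{3pt}\\
L(\xi):=1, & \Psi(\xi):=\xi^\beta & \mbox{if}\quad p>p_m.
\end{array}
\end{equation}
In both cases let $\eta(\sigma):=[\sigma^2L(1/\sigma)]^{1/(p-m)}$, and for $f\in\mathcal L$ and $T<\infty$ let
$$
\tn{f}_T:=\sup_{z\in\R^N}\,\sup_{0<\sigma<T^\theta}
\eta\Big(\frac{\sigma}{T^\theta}\Big)\,
\Psi^{-1}\bigg(\,\dashint_{B(z,\sigma)}\Psi\big(T^{\frac1{p-1}}f\big)\,\dee x\bigg).
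$$
If $p=p_m$, then $\eta(\sigma)=\sigma^N[\log(e+1/\sigma)]^{N/2}$.
If $p>p_m$, we recover the Morrey norm
$$
\tn{f}_T=\sup_{z\in\R^N}\,\sup_{0<\sigma<T^\theta}
\sigma^{\frac2{p-m}}\bigg(\,\dashint_{B(z,\sigma)}f^\beta\,\dee x\bigg)^{\frac1\beta},
$$
and we use this formula also for $T=\infty$.

The first theorem gives the necessary conditions, and the next two give the sufficient ones.

\begin{theorem}
\label{T1}
Let $1\le m<p$.
\begin{itemize}
\item[{\rm(1)}]
For each solution $u$ to \eqref{E} with $T<\infty$, there is exactly one $\nu\in\mathcal M$,
the initial trace of $u$, such that
\begin{equation}
\label{trace}
\operatorname*{ess\,lim}_{t\to+0}\int_{\R^N}u(t)\psi\,\dee x=\int_{\R^N}\psi\,\dee\nu,\qquad\psi\in C_c(\R^N).
\end{equation}
For all $z\in\R^N$ and $\sigma\in(0,T^\theta)$, it satisfies, with $C=C(N,m,p)$,
\begin{equation}
\label{nec}
\nu(B(z,\sigma))\le
\begin{cases}
C\sigma^{N-\frac2{p-m}} & \mbox{if}\quad p\ne p_m,\\[3pt]
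C\big[\log(e+T^\theta/\sigma)\big]^{-\frac N2} & \mbox{if}\quad p=p_m.
\end{cases}
\end{equation}
\item[{\rm(2)}]
Each solution to \eqref{P} solves \eqref{E} and has initial trace $\mu$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{T2}
Let $m\ge1$, $p=p_m$, and $\alpha>0$.
There are $\epsilon_0\in(0,1)$ and $C>0$, depending only on $N$, $m$, and $\alpha$, with the following property.
If $\mu\in\mathcal L$, $T\in(0,\infty)$, and $\tn{\mu}_T\le\epsilon_0$,
then \eqref{P} has a solution $u$ in $\R^N\times(0,T)$ such that, for $t\in(0,T)$,
$$
\tn{u(t)}_T\le C\tn{\mu}_T,\qquad
\Big[t\log\Big(e+\frac Tt\Big)\Big]^{\frac1{p-1}}\|u(t)\|_{L^\infty}\le C\tn{\mu}_T^{\frac{2}{N(m-1)+2}}.
$$
\end{theorem}

\begin{theorem}
\label{T3}
Let $m\ge1$, $p>p_m$, and $1<\beta<N(p-m)/2$.
There are $\epsilon_0\in(0,1)$ and $C>0$, depending only on $N$, $m$, and $\beta$, with the following property.
If $\mu\in\mathcal L$, $T\in(0,\infty]$, and $\tn{\mu}_T\le\epsilon_0$,
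then \eqref{P} has a solution $u$ in $\R^N\times(0,T)$ such that, for $t\in(0,T)$,
$$
\tn{u(t)}_T\le C\tn{\mu}_T,\qquad
t^{\frac1{p-1}}\|u(t)\|_{L^\infty}\le C\tn{\mu}_T^{\frac{p-m}{p-1}}.
$$
The case $T=\infty$ gives a global-in-time solution.
\end{theorem}

\begin{remark}
These statements contain Theorems~{\rm1.1--1.3} of {\rm\cite{IMS}}.
There both left-hand sides are bounded by $C\tn{\mu}_T^{\gamma}$ with $\gamma=2r/(N(m-1)+2r)$,
where $r=1$ if $p=p_m$ and $r=\beta$ if $p>p_m$.
Since $r\le N(p-m)/2$, we have $\gamma\le(p-m)/(p-1)\le1$.
As $\tn{\mu}_T<1$, the bounds above imply those of {\rm\cite{IMS}}.
\end{remark}

As in \cite{IMS}, the three theorems identify the optimal singularity.

\begin{corollary}
\label{Cor}
Let $m\ge1$, $p\ge p_m$, and
$$
f(x):=
\begin{cases}
|x|^{-N}\big[\log(e+1/|x|)\big]^{-\frac N2-1} & \mbox{if}\quad p=p_m,\\[3pt]
|x|^{-\frac2{p-m}} & \mbox{if}\quad p>p_m.
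\end{cases}
$$
For small $c>0$, problem~\eqref{P} with $\mu=cf$ is solvable locally in time, and globally in time if $p>p_m$.
For large $c$, it is not solvable for any $T>0$.
\end{corollary}

The main simplification is in Theorems~\ref{T2} and \ref{T3}.
In \cite{IMS} the source term in the energy inequality for $\Psi(u)$ is absorbed into the gradient term.
This requires an improved Sobolev inequality of Morrey type, obtained by the truncation method of Ledoux~\cite{L}.
The proof also quotes an $L^\infty$ estimate from \cite{AD} and a H\"older estimate for degenerate equations.
We replace these three tools as follows.
\begin{itemize}
\item
Instead of $\Psi(u)$ we use $H(u,t)=\Psi(u)-KtG(u)$,
where $G$ is chosen so that the time derivative of the correction cancels the source term.
For $\Psi(u)=u^\beta$, the function $G$ is a multiple of $u^{\beta+p-1}$.
As long as $tu^{p-1}L(u)$ is small, $H$ is convex in $u$ and comparable to $\Psi$,
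so the gradient term can be dropped (Lemma~\ref{L1}).
\item
The $L^\infty$ estimate follows from the mean value inequality for subharmonic functions (Lemma~\ref{L2}).
\item
The solution is obtained by monotone limits, so no compactness is needed.
\end{itemize}
Beyond the maximum principle, we quote only the classical local theory for data bounded above and away from zero.
Theorem~\ref{T1} is proved with an average of $n$ dilates of one cut-off function,
and $n$ is the only parameter to be chosen.

Several of the ideas have earlier sources.
The continuity argument that couples a bound in $L^\infty$ with a bound on averages,
and the splitting of the radii at the diffusion length, are taken from \cite{AD,IMS}.
The function $H$ imitates, to first order in $t$, the composition of $\Psi$ with the backward flow of $\xi'=\xi^p$.
Composition with this flow is a familiar device for semilinear equations,
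and for $m=1$ the convexity of $\Psi$ is exploited in the supersolutions of \cite{HI,RS}.
Lemma~\ref{L2} adapts the computation of Aronson and B\'enilan~\cite{AB};
see \cite{IMuS,PQV} for versions with other reaction terms,
and \cite{BCP} for its use in proving $L^\infty$ bounds when there is no source.
Section~2 uses the test function method \cite{BP,MP}.
Averaging cut-off functions over scales is a standard device in borderline cases (compare \cite{IS}),
and our test function is a discrete form of the logarithmic ones in \cite{IMS,TY},
with the same stretching of time as in \cite{IMS}.

Section~2 contains the proof of Theorem~\ref{T1}, and Section~3 the two estimates for smooth solutions.
Theorems~\ref{T2} and \ref{T3} are proved in Section~4, and Corollary~\ref{Cor} in Section~5.

\section{Proof of Theorem~\ref{T1}}
In this section $C$ depends only on $N$, $m$, and $p$.

\begin{proposition}
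\label{P1}
If \eqref{P} has a solution in $\R^N\times(0,T)$ with $T<\infty$, then \eqref{nec} holds with $\nu=\mu$.
\end{proposition}

\begin{pf}
Let $u$ be such a solution.
\step{1}
Let $\psi\in C_c^\infty(\R^N\times[0,T))$ with $0\le\psi\le1$.
Put $\phi:=\psi^k$ with $k:=\lceil2p/(p-m)\rceil$. Then
$$
|\partial_t\phi|\le k\phi^{\frac1p}|\partial_t\psi|,\qquad
|\Delta\phi|\le k^2\phi^{\frac mp}\big(|\Delta\psi|+|\nabla\psi|^2\big).
$$
By Definition~\ref{Def}, $\int\phi(0)\,\dee\mu+\iint u^p\phi\le\iint(u|\partial_t\phi|+u^m|\Delta\phi|)$.
Young's inequality therefore gives
\begin{equation}
\label{cap}
\int_{\R^N}\psi(0)^k\,\dee\mu\le
C\int_0^T\!\!\int_{\R^N}\Big(|\partial_t\psi|^{\frac p{p-1}}+\big(|\Delta\psi|+|\nabla\psi|^2\big)^{\frac p{p-m}}\Big)\,\dee x\,\dee t.
\end{equation}
\step{2}
Fix $\chi\in C_c^\infty(B(0,2)\times[0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)\times[0,1/2]$.
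Let $z\in\R^N$, $\sigma\in(0,T^\theta)$, and let $n\ge1$ be an integer with $4^{n-1}\sigma\le T^\theta$.
For $j=0,\dots,n-1$, define $R_j$ and $T_j$ by
$$
R_j:=2^j\sigma,\qquad (nT_j)^{\frac1{p-1}}=(nR_j^2)^{\frac1{p-m}},
$$
and set
$$
\chi_j(x,t):=\chi\Big(\frac{x-z}{R_j},\frac t{T_j}\Big),\qquad \psi:=\frac1n\sum_{j=0}^{n-1}\chi_j.
$$
Since $T_j^\theta=n^{1/2-\theta}R_j\le4^{n-1}\sigma\le T^\theta$, we may use $\psi$ in \eqref{cap}.
Also, $\psi(0)=1$ on $B(z,\sigma)$.

As $T_{j+1}\ge4T_j$, each $\chi_i$ with $i>j$ equals $1$ near the support of $\chi_j$.
Hence, at any point, at most one $\chi_j$ fails to be locally constant.
Where $\chi_j$ does so, the integrand on the right of \eqref{cap} is at most
$$
C(nT_j)^{-\frac p{p-1}}+C(nR_j^2)^{-\frac p{p-m}}=\frac{2C}{nT_j}(nR_j^2)^{-\frac1{p-m}}.
$$
The support of $\chi_j$ has measure at most $CR_j^NT_j$, and so
$$
\mu(B(z,\sigma))\le Cn^{-1-\frac1{p-m}}\sum_{j=0}^{n-1}R_j^{N-\frac2{p-m}}.
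$$
If $p\ne p_m$, take $n=1$.
If $p=p_m$, the right-hand side equals $Cn^{-N/2}$, and we take the largest admissible $n$.
Then $T^\theta/\sigma<4^n$, so that $\log(e+T^\theta/\sigma)\le3n$. This proves \eqref{nec}.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{T1}]
Let $u$ solve \eqref{E}. Since $u^p$ is locally integrable up to $t=0$,
\begin{equation}
\label{lim}
\operatorname*{ess\,lim}_{\tau\to+0}\int_{\R^N}u(\tau)\phi(\tau)\,\dee x=I_0(\phi)
\end{equation}
for every test function $\phi$.
Choosing $\phi$ independent of $t$ near $t=0$, we see that the limit in \eqref{trace} exists for $\psi\in C_c^\infty(\R^N)$.
It is a positive linear functional of $\psi$, and so is given by a unique $\nu\in\mathcal M$.
In particular, the mass of $u(\tau)$ on each ball is essentially bounded as $\tau\to+0$.
Uniform approximation then extends \eqref{trace} to $\psi\in C_c(\R^N)$,
and shows that the left-hand side of \eqref{lim} is $\int\phi(0)\,\dee\nu$.
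Thus $u$ solves \eqref{P} with data $\nu$, and Proposition~\ref{P1} yields assertion~(1).

Now let $u$ solve \eqref{P}.
Use the test function $\phi(x,t)h((t-\tau)/\epsilon)$,
where $h$ is smooth, $h=0$ on $(-\infty,0]$, and $h=1$ on $[1,\infty)$.
Letting $\epsilon\to+0$, we get $I_\tau(\phi)=\int u(\tau)\phi(\tau)\,\dee x$
whenever $\tau$ is a Lebesgue point of all the maps $t\mapsto u(t)\in L^1(B(0,R))$, $R=1,2,\dots$.
So $u$ solves \eqref{E}, and its trace satisfies $\int\phi(0)\,\dee\nu=I_0(\phi)=\int\phi(0)\,\dee\mu$ for all $\phi$.
This is assertion~(2).
\end{pf}

\section{Estimates of regular solutions}
From now on $p\ge p_m$.
In Sections~3 and 4, the constants $C$ depend only on $N$, $m$, and the exponent $\alpha$ or $\beta$ in \eqref{notation}.

Call $\mu$ \emph{regular} if $\mu\in L^\infty(\R^N)$ and $\operatorname{ess\,inf}\mu>0$.
For such data the equation is uniformly parabolic as long as the solution is bounded.
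The classical theory (see \cite[Chapters~III--V]{LSU}) gives $T_\mu\in(0,\infty]$
and a solution $u\in C^\infty(\R^N\times(0,T_\mu))$ to \eqref{P}, which we also call regular, with the following properties.
Here and below, $M(s):=\|u(s)\|_{L^\infty}$.
\begin{itemize}
\item[(R1)]
We have $u\ge\operatorname{ess\,inf}\mu$, and $u(s)\to\mu$ in $L^1_{\rm loc}$ as $s\to+0$.
For $0<\tau<t<T_\mu$, the function $u$ is bounded in $\R^N\times(0,t]$,
and each of its derivatives is bounded in $\R^N\times[\tau,t]$.
\item[(R2)]
If $T_\mu<\infty$, then $\limsup_{s\to T_\mu}M(s)=\infty$.
\item[(R3)]
Solutions with ordered data remain ordered as long as both exist.
\end{itemize}

We first construct the correction to $\Psi$. If $p=p_m$, then $\xi\Psi'\le(1+\alpha)\Psi$ and
\begin{equation}
\label{Psi2}
\Psi''(\xi)=\frac{\alpha L(\xi)^{\alpha-1}}{e+\xi}\bigg(1+\frac e{e+\xi}+\frac{(\alpha-1)\xi}{(e+\xi)L(\xi)}\bigg)
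\ge\alpha\min\{1,\alpha\}\frac{L(\xi)^{\alpha-1}}{e+\xi}.
\end{equation}
So $\Psi$ is convex in both cases of \eqref{notation}. Define
$$
G(\xi):=\int_0^\xi(\xi-r)\,r^{p-1}L(r)\Psi''(r)\,\dee r,
\qquad\mbox{so that}\quad G''=\xi^{p-1}L\Psi'',\quad G(0)=G'(0)=0.
$$
There is $K>0$ such that
\begin{equation}
\label{G}
\xi^p\Psi'(\xi)\le KG(\xi)+C\Psi(\xi),\qquad\xi\ge0.
\end{equation}
Indeed, if $p>p_m$, then $G(\xi)\ge\beta(\beta-1)(p+\beta)^{-2}\xi^{p+\beta-1}$, and we take $K=(p+\beta)^2/(\beta-1)$.
If $p=p_m$, the left-hand side of \eqref{G} is at most $(1+\alpha)\xi^{p-1}\Psi(\xi)$, which settles the range $\xi\le1$.
For $\xi\ge1$, we integrate only over $(\xi/2,\xi)$ and use \eqref{Psi2} to get
$G(\xi)\ge C^{-1}\xi^pL(\xi)^\alpha=C^{-1}\xi^{p-1}\Psi(\xi)$.
Thus \eqref{G} holds with $K=K(N,m,\alpha)$.

\begin{lemma}
\label{L1}
Let $u$ be a regular solution and $0<t<\min\{1,T_\mu\}$.
Suppose that $2KsM(s)^{p-1}L(M(s))\le1$ for $s\in(0,t]$. Then, for all $\sigma>0$,
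$$
\sup_{z\in\R^N}\dashint_{B(z,\sigma)}\Psi(u(t))\,\dee x
\le C\exp\bigg(\frac m{\sigma^2}\int_0^tM(s)^{m-1}\,\dee s\bigg)\sup_{z\in\R^N}\dashint_{B(z,\sigma)}\Psi(\mu)\,\dee x.
$$
\end{lemma}

\begin{pf}
Set
$$
H(\xi,s):=\Psi(\xi)-KsG(\xi),\qquad Q(\xi,s):=\int_0^\xi mr^{m-1}H_\xi(r,s)\,\dee r.
$$
Let $s\in(0,t]$ and $0<\xi\le M(s)$.
By hypothesis, $H_{\xi\xi}=(1-Ks\xi^{p-1}L)\Psi''\ge\Psi''/2$.
Integration from $\xi=0$ gives $H_\xi\ge\Psi'/2\ge0$ and $H\ge\Psi/2$, and hence $0\le Q\le mM(s)^{m-1}H$.
By \eqref{G} and $G'\ge0$,
$$
H_s+\xi^pH_\xi\le-KG+\xi^p\Psi'\le CH.
$$
Moreover, $\Delta[Q(u,s)]=H_\xi\Delta u^m+mu^{m-1}H_{\xi\xi}|\nabla u|^2\ge H_\xi\Delta u^m$. Therefore
\begin{equation}
\label{entropy}
\partial_s[H(u,s)]=H_\xi\Delta u^m+H_s+u^pH_\xi\le\Delta[Q(u,s)]+CH(u,s).
\end{equation}

Fix $z\in\R^N$ and put $\varphi(x):=\sigma^{-N}\exp\big(-\sqrt{1+|x-z|^2/\sigma^2}\,\big)$.
The square root is convex in $x$ and has Lipschitz constant $1/\sigma$.
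Hence $\Delta\varphi\le\sigma^{-2}\varphi$ and $\varphi(x)\le e\,\dashint_{B(x,\sigma)}\varphi\,\dee y$.
Also, $\varphi\ge e^{-2}\sigma^{-N}$ on $B(z,\sigma)$. With Fubini's theorem, the last two bounds give
\begin{equation}
\label{weight}
C^{-1}\dashint_{B(z,\sigma)}f\,\dee x\le\int_{\R^N}f\varphi\,\dee x\le C\sup_{y\in\R^N}\dashint_{B(y,\sigma)}f\,\dee x,
\qquad f\in\mathcal L.
\end{equation}
Let $E(s):=\int H(u(s),s)\varphi\,\dee x$.
Multiply \eqref{entropy} by $\varphi$ and integrate by parts, as (R1) permits. We find
$$
E'(s)\le\big(m\sigma^{-2}M(s)^{m-1}+C\big)E(s),\qquad E(+0)=\int_{\R^N}\Psi(\mu)\varphi\,\dee x.
$$
The lemma follows from Gronwall's inequality, $\Psi\le2H$, and \eqref{weight}.
\end{pf}

\begin{lemma}
\label{L2}
Let $u$ be a regular solution and $0<t<T_\mu$.
Suppose that $(m+p-2)sM(s)^{p-1}\le1$ for $s\in(0,t]$. Then
$$
M(t)\le2\sup_{z\in\R^N}\dashint_{B(z,r)}u(t)\,\dee x,\qquad\mbox{where}\quad r^2=tM(t)^{m-1}.
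$$
\end{lemma}

\begin{pf}
Put $v:=\int_1^um\xi^{m-2}\,\dee\xi$, $w:=\Delta v$, $a:=mu^{m-1}$, and $g:=(m+p-2)u^{p-1}$.
Then $\nabla u^m=u\nabla v$ and
$$
\partial_sv=aw+|\nabla v|^2+mu^{m+p-2},\qquad\nabla a=(m-1)\nabla v,\qquad\nabla(mu^{m+p-2})=g\nabla v.
$$
Apply $\Delta$ to the first identity. With $\mathcal D:=\partial_s-a\Delta-2m\nabla v\cdot\nabla$, this gives
$$
\mathcal Dw=(m-1)w^2+2|\nabla^2v|^2+gw+\nabla g\cdot\nabla v\ge\frac2Nw^2+gw.
$$
Here $\nabla g\cdot\nabla v\ge0$ because $g$ and $v$ are increasing functions of $u$.

Let $\tau\in(0,t)$ and $y(s):=-N/(s-\tau)$.
Since $0\le g\le1/s$, we have $\mathcal Dy=y^2/N\le\frac2Ny^2+gy$ for $s\in(\tau,t]$. Thus
$$
\mathcal D(w-y)\ge\Big(\frac2N(w+y)+g\Big)(w-y).
$$
By (R1), $w\ge y$ at a time $\tau'>\tau$ close to $\tau$,
and $w-y$ and all the coefficients are bounded in $\R^N\times[\tau',t]$.
The maximum principle gives $w(t)\ge y(t)$. Letting $\tau\to+0$, we obtain $w(t)\ge-N/t$.
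At time $t$, therefore,
$$
\Delta u^m=uw+\nabla u\cdot\nabla v\ge-NM(t)/t.
$$
In other words, $u(x,t)^m+M(t)|x-z|^2/(2t)$ is subharmonic in $x$. By the mean value inequality,
$$
u(z,t)^m\le\dashint_{B(z,r)}u(t)^m\,\dee x+\frac{M(t)r^2}{2t}
\le M(t)^{m-1}\dashint_{B(z,r)}u(t)\,\dee x+\frac12M(t)^m.
$$
Taking the supremum over $z$ proves the lemma.
\end{pf}

\section{Proofs of Theorems~\ref{T2} and \ref{T3}}
We use the elementary inequalities
\begin{equation}
\label{elem}
L(\xi^k)\le kL(\xi),\quad k\Psi(\xi)\le\Psi(k\xi)\quad(k\ge1),\qquad 2\le\theta^{-1}\le2+N(m-1),
\end{equation}
and the fact that $\eta$ is an increasing bijection of $(0,\infty)$ onto itself.

\begin{proposition}
\label{P2}
There is $\epsilon_*\in(0,1)$, depending only on $N$, $m$, and $\alpha$ or $\beta$, such that the following holds.
If $\mu$ is regular, $T<\infty$, and $\tn{\mu}_T\le\epsilon\le\epsilon_*$, then $T_\mu\ge T$ and
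\begin{equation}
\label{apriori}
\tn{u(t)}_T\le C\epsilon,\qquad\big[tL(T/t)\big]^{\frac1{p-1}}\|u(t)\|_{L^\infty}\le C\epsilon^{2\theta},\qquad t\in(0,T).
\end{equation}
\end{proposition}

\begin{pf}
Replacing $u$ by the solution $T^{1/(p-1)}u(T^\theta x,Tt)$, we may assume that $T=1$.
\step{1}
We define a barrier $b$ for $M$. Fix $\delta_0\in(0,1)$ with
\begin{equation}
\label{small}
(2NK+m+p)\,\delta_0^{p-m}\le1.
\end{equation}
For $p>p_m$, one $\delta_0$ serves for all $p$, because $K$ is a polynomial in $p$ and $p-m>2/N$.
Given $\delta\in(0,\delta_0]$, define $b(t)$ and $\rho(t)$ for $t>0$ by
\begin{equation}
\label{barrier}
b\,\eta(\rho)=\delta,\qquad\rho^2=tb^{m-1}.
\end{equation}
That is, $\rho$ is the root of $\rho^2\eta(\rho)^{m-1}=\delta^{m-1}t$, and $b=\delta/\eta(\rho)$.
Both functions are continuous, $\rho$ is increasing, and $b(+0)=\infty$.
By the definition of $\eta$,
\begin{equation}
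\label{identity}
tb^{p-1}L(1/\rho)=\rho^2b^{p-m}L(1/\rho)=\delta^{p-m}.
\end{equation}
So $tb^{p-1}$ is nondecreasing in $t$ and at most $1$. It follows that
\begin{equation}
\label{rho}
\rho(t)\le t^\theta,\qquad
\int_0^tb(s)^{m-1}\,\dee s\le b(t)^{m-1}\int_0^t\Big(\frac ts\Big)^{\frac{m-1}{p-1}}\dee s=\frac{\rho(t)^2}{2\theta}.
\end{equation}
If $p=p_m$, then \eqref{identity} also gives $b\le\rho^{-N}$.
By \eqref{elem}, we thus have $L(b)\le NL(1/\rho)$ and $L(1/t)\le\theta^{-1}L(1/\rho)$;
both inequalities are trivial if $p>p_m$. Hence
\begin{equation}
\label{bbound}
tb^{p-1}L(b)\le N\delta^{p-m},\qquad tb^{p-1}L(1/t)\le\theta^{-1}\delta^{p-m}.
\end{equation}
\step{2}
Suppose that $t<\min\{1,T_\mu\}$ and $M\le b$ on $(0,t]$.
By \eqref{small}, \eqref{identity}, and \eqref{bbound}, the hypotheses of Lemmas~\ref{L1} and \ref{L2} hold.
Lemma~\ref{L1}, \eqref{rho}, and \eqref{elem} yield
\begin{equation}
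\label{large}
\sup_{z\in\R^N}\dashint_{B(z,\sigma)}\Psi(u(t))\,\dee x
\le C_1\Psi\Big(\frac\epsilon{\eta(\sigma)}\Big)\le\Psi\Big(\frac{C_1\epsilon}{\eta(\sigma)}\Big),
\qquad\rho(t)\le\sigma<1,
\end{equation}
where $C_1\ge1$ depends only on $N$, $m$, and $\alpha$ or $\beta$, and not on $\delta$.
We now choose $\epsilon_*:=\delta_0/(3C_1)$ and $\delta:=3C_1\epsilon$.

By (R1), $M$ is continuous in $(0,T_\mu)$, and $M<b$ near $0$.
Suppose that there is a first time $t<\min\{1,T_\mu\}$ with $M(t)=b(t)$.
The radius in Lemma~\ref{L2} is then $\rho(t)<1$. That lemma, Jensen's inequality, and \eqref{large} give
$$
b(t)\le2\sup_{z\in\R^N}\dashint_{B(z,\rho(t))}u(t)\,\dee x\le\frac{2C_1\epsilon}{\eta(\rho(t))}=\frac23\,b(t),
$$
which is impossible. So $M<b$ on $(0,\min\{1,T_\mu\})$, and $T_\mu\ge1$ by (R2).

The second estimate in \eqref{apriori} now follows from \eqref{bbound}, since $1/(p-1)\le N/2$.
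For the first, the radii $\sigma\ge\rho(t)$ are covered by \eqref{large},
while for $\sigma<\rho(t)$ we have $\eta(\sigma)M(t)\le\eta(\rho(t))b(t)=3C_1\epsilon$.
\end{pf}

\begin{pf}[Proofs of Theorems~\ref{T2} and \ref{T3}]
Put $\epsilon_0:=\epsilon_*/2$. If $\mu=0$, take $u=0$.
Otherwise, assume first that $T<\infty$, and let $\epsilon:=\tn{\mu}_T\in(0,\epsilon_0]$.
For $i,j=1,2,\dots$, let $u_{ij}$ be the regular solution with data
$$
\mu_{ij}:=\max\big\{\min\{\mu,i\},\,1/j\big\}.
$$
If $j\ge\eta(1)T^{1/(p-1)}/\epsilon$, then for $z\in\R^N$ and $\sigma<T^\theta$,
$$
\dashint_{B(z,\sigma)}\Psi\big(T^{\frac1{p-1}}\mu_{ij}\big)\,\dee x
\le\dashint_{B(z,\sigma)}\Psi\big(T^{\frac1{p-1}}\mu\big)\,\dee x+\Psi\Big(\frac\epsilon{\eta(1)}\Big)
\le2\Psi\Big(\frac{\epsilon}{\eta(\sigma/T^\theta)}\Big).
$$
So $\tn{\mu_{ij}}_T\le2\epsilon$ by \eqref{elem}.
By Proposition~\ref{P2}, these $u_{ij}$ exist in $\R^N\times(0,T)$ and satisfy \eqref{apriori}.

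By (R3), $u_{ij}$ is nonincreasing in $j$ and nondecreasing in $i$.
Set $u_i:=\lim_{j\to\infty}u_{ij}$ and $u:=\lim_{i\to\infty}u_i$.
By dominated convergence, $u_i$ solves \eqref{P} with data $\min\{\mu,i\}$.
By Fatou's lemma, $u$ satisfies \eqref{apriori}.
These are the asserted bounds, because $2\theta=(p-m)/(p-1)$, which equals $2/(N(m-1)+2)$ if $p=p_m$.

It remains to check that $u$ solves \eqref{P}.
By \eqref{apriori} and Jensen's inequality, the mass of $u(t)$ on each ball is bounded in $t$,
and $u^m\le Ct^{-(m-1)/(p-1)}u$.
Since $m<p$, both $u$ and $u^m$ belong to $L^1_{\rm loc}(\R^N\times[0,T))$.
Hence, for each test function $\phi$, the right-hand side of
$$
\int_0^T\!\!\int_{\R^N}u_i^p\phi\,\dee x\,\dee t
=-\int_0^T\!\!\int_{\R^N}(u_i\partial_t\phi+u_i^m\Delta\phi)\,\dee x\,\dee t-\int_{\R^N}\min\{\mu,i\}\phi(0)\,\dee x
$$
converges to the corresponding finite expression in $u$ and $\mu$.
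Taking $\phi\ge0$, we get $u\in L^p_{\rm loc}(\R^N\times[0,T))$ by monotone convergence.
We can then pass to the limit on the left for every $\phi$, and $u$ solves \eqref{P}.

Finally, let $p>p_m$ and $T=\infty$.
The construction applies for each $T'<\infty$, since $\tn{\mu}_{T'}\le\tn{\mu}_\infty$.
The functions $u_{ij}$ do not depend on $T'$, so the resulting solutions agree wherever two of them are defined.
They form a solution in $\R^N\times(0,\infty)$, and its bounds follow by letting $T'\to\infty$.
\end{pf}

\section{Proof of Corollary~\ref{Cor}: Optimal singularity}
\begin{pf}[Proof of Corollary~\ref{Cor}]
Here $C$ depends only on $N$, $m$, and $p$.
The function $f$ is radially decreasing;
for $p=p_m$ this follows by differentiation, using $(e+\xi)\log(e+\xi)\ge2\xi$.
So only balls centered at the origin matter in $\tn{cf}_T$.

Let $p>p_m$ and fix $\beta\in(1,N(p-m)/2)$.
Then $f^\beta$ is locally integrable, and by homogeneity $\tn{cf}_\infty=c\tn{f}_\infty<\infty$.
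Theorem~\ref{T3} gives a global solution for small $c$.
Since $\int_{B(0,\sigma)}cf\,\dee x\ge C^{-1}c\,\sigma^{N-2/(p-m)}$, Theorem~\ref{T1} excludes large $c$.

Let $p=p_m$ and $\alpha:=N/4$.
For fixed $k>0$, the integral $\int_0^\sigma L(1/r)^{-k-1}r^{-1}\,\dee r$ is comparable to $L(1/\sigma)^{-k}$ for $\sigma\in(0,1)$.
We also have $L(f(x))\le NL(1/|x|)$, and $L(1/\sigma)\le CL(1/\eta(\sigma))$ for $\sigma\in(0,1)$.
Hence, for $c,\sigma\in(0,1)$,
$$
\dashint_{B(0,\sigma)}\Psi(cf)\,\dee x\le Cc\,\sigma^{-N}L(1/\sigma)^{\alpha-\frac N2}\le Cc\,\Psi\Big(\frac1{\eta(\sigma)}\Big).
$$
From $\xi\Psi'\le(1+\alpha)\Psi$ we get $\lambda^{1+\alpha}\Psi(\xi)\le\Psi(\lambda\xi)$ for $\lambda\in(0,1)$.
Thus $\tn{cf}_1\le(Cc)^{1/(1+\alpha)}$ for small $c$, and Theorem~\ref{T2} applies.
On the other hand, $\int_{B(0,\sigma)}cf\,\dee x\ge C^{-1}cL(1/\sigma)^{-N/2}$ for all $c>0$ and $\sigma\in(0,1)$.
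If a solution exists for some $T>0$, we compare this with \eqref{nec} and let $\sigma\to+0$.
This bounds $c$ by a constant independent of $T$.
\end{pf}

\end{document}
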